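\documentclass[12pt,reqno]{amsart}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathcal P}
\def\LL{\mathcal L}
\def\T{\mathcal T}
\def\1{\mathbf 1}
\def\pmod #1{\ ({\rm mod}\ #1)}

\begin{document}
\title{A Schur-type theorem for primes with bounded gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite coloring of the primes, there is a prime $p_1$ such that
$p_1+p_2=p_3+1$ has infinitely many solutions in primes $p_2,p_3$ of the
same color as $p_1$. More generally, one color class contains
$q_1<\cdots<q_r$ and all $q_t-q_s+1$ with $s<t$, where each $q_t$ may be
taken arbitrarily large after its predecessors have been fixed.
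\end{abstract}
\maketitle

\section{Introduction}

Zhang \cite{Zhang} proved that some positive integer is a difference of two
primes infinitely often. Soon afterwards Maynard \cite{Maynard}, and
independently Tao, obtained a stronger result. Call a finite set of integers
\emph{admissible} if it misses a residue class modulo every prime.

\medskip {\it For every $m$, each sufficiently large admissible set has
infinitely many translates containing at least $m$ primes.}

\medskip\noindent
So in any finite coloring of the primes, some color class has bounded gaps
infinitely often.

Another property of such colorings was found by Li and Pan \cite{LiPan}, who
carried Schur's theorem on $x+y=z$ over to the shifted primes:

\medskip {\it However the primes are split into $k$ classes, one class
contains a solution of $p_1+p_2=p_3+1$.}

\medskip\noindent
L\^e \cite{Le} extended this to partition regular linear systems, Wang
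\cite{Wang} improved the bound for the least solution, and Chapman and Chow
\cite{ChapmanChow} treated nonlinear equations. These arguments average every
variable over a long range. For the integers more is true: by the infinite
Ramsey theorem, a single $x$ occurs in infinitely many monochromatic solutions
of $x+y=z$. Here we prove the analogue for primes.

Call $E\subseteq\Z$ \emph{$A$-small} if $|E\cap[1,x]|=O(x/\log^Ax)$, and
\emph{$A$-large} otherwise. Translates and finite unions of $A$-small sets are
$A$-small, and $A$-large sets are unbounded above.

\begin{Thm}\label{t1}
For every $k$-coloring of the primes there is a prime $p_1$ such that
$$p_1+p_2=p_3+1$$
has infinitely many solutions in primes $p_2,p_3$ of the same color as $p_1$.
In fact the set of these $p_3$ is $A$-large, where $A$ depends only on $k$.
\end{Thm}

This contains both the theorem of Li and Pan and the existence of bounded
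gaps. Known results give a weaker statement. By \cite{GreenTao} there are large
admissible sets whose positive differences all have the form $p-1$. Applying
the Maynard--Tao theorem to them, as in Huang and Wu \cite{HuangWu}, one gets a
prime $p_1$ and infinitely many monochromatic pairs $p_2,p_3$. This settles
$k=1$, but gives no control of the color of $p_1$.

Theorem \ref{t1} is the case $r=2$ of the next result, with $p_1=q_1$ and
$p_3=q_2$.

\begin{Thm}\label{t2}
For all $k,r\geq1$ there is $A=A(k,r)$ with the following property. If the
primes are split into $P_1\cup\cdots\cup P_k$, then there are an index $i$ and
a set $\T$ of increasing sequences of length at most $r$, containing the empty
sequence, such that:

{\rm(i)} if $(q_1,\ldots,q_j)\in\T$ and $j<r$, then the set of $q$ with
$(q_1,\ldots,q_j,q)\in\T$ is $A$-large;

{\rm(ii)} if $(q_1,\ldots,q_r)\in\T$, then all $q_t$, and all $q_t-q_s+1$ with
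$s<t$, belong to $P_i$.
\end{Thm}

One would like to take $r=\infty$.

\begin{Conj}\label{c1}
For every finite coloring of the primes, one color class contains an infinite
sequence $q_1<q_2<\cdots$ and all $q_t-q_s+1$ with $s<t$.
\end{Conj}

This follows easily from the prime tuples conjecture and the infinite Ramsey
theorem, but we have not been able to prove it. The closest infinite result is
due to Tao and Ziegler \cite{TaoZiegler}: there are increasing sequences
$(a_i)$, $(b_j)$ with $a_i+b_j$ prime for $i<j$.

We prove Theorem \ref{t2} in Section 2. We use Maynard's weights in the form of
\cite{Polymath}, with the second moment argument for blocks of shifts from
Banks, Freiberg and Maynard \cite{BFM} and \cite{TaoZiegler}. Exponential sums
with these weights were studied earlier by Matom\"aki and Shao
\cite{MatomakiShao} and Pan \cite{Pan}; see also \cite{BST}. The sieve finds
primes in only a small proportion of the blocks. The new step overcomes this by
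gluing together many translates of a configuration, in the manner of Zykov's
graphs of large chromatic number \cite{Zykov}.

\section{Proof of Theorem \ref{t2}}

We say that sets $U_1,\ldots,U_s\subseteq\Z$ \emph{shatter} a finite set
$B\subseteq\Z$ if for every map $\sigma:B\to\{1,\ldots,s\}$ there is $y\in\Z$
with $x+y\in U_{\sigma(x)}$ for all $x\in B$.

\begin{Lem}\label{split}
For all $s,t,m$ there is $M$ with the following property. Suppose that the sets
$U_i=G_{i,1}\cup\cdots\cup G_{i,t}$, $1\leq i\leq s$, shatter a set $B$ of size
$M$. Then for some $\mathbf j=(j_1,\ldots,j_s)$, the sets
$G_{1,j_1},\ldots,G_{s,j_s}$ shatter a set of size $m$.
\end{Lem}

Splitting lemmas of this kind are known in topological dynamics; see Kerr and
Li \cite{KerrLi}. The version we need has a short proof.

\begin{proof}
Suppose not. For each $\mathbf j$ and each $x_1<\cdots<x_m$ in $B$, choose a
word $\sigma_{\mathbf j}\in\{1,\ldots,s\}^m$ for which no $y$ puts every
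$x_l+y$ in the $\sigma_{\mathbf j}(l)$-th of the sets
$G_{1,j_1},\ldots,G_{s,j_s}$. If $M$ is large, Ramsey's theorem gives
$B'\subseteq B$ of size $smt^s$ on whose $m$-subsets these words depend only on
$\mathbf j$.

Cut $B'$ into $mt^s$ consecutive runs of length $s$. Some translation takes the
$i$-th element of every run into $U_i$, for all $i$. Hence there are $m$ runs
and one $\mathbf j$ such that the $i$-th element of each of these runs goes into
$G_{i,j_i}$. From the $l$-th of them take the element in position
$\sigma_{\mathbf j}(l)$. These $m$ elements contradict the choice of
$\sigma_{\mathbf j}$.
\end{proof}

Next we set up the sieve. Write $\P$ for the set of primes,
$e(x)=e^{2\pi\sqrt{-1}x}$, and $\theta=10^{-3}$. Fix an admissible set $X$ of
size $K\geq2$ and let $N\to\infty$. Implied constants may depend on all fixed
data. Put
$$
I=(N,2N]\cap\Z,\qquad \LL=\log N,\qquad w=\log\log\LL,
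$$
$$
W=\prod_{p\leq w}p\leq\LL,\qquad \beta=\frac{\phi(W)}{W}\LL.
$$
Since $X$ is admissible, we may choose $0\leq b<W$ with $(b-h+1,W)=1$ for all
$h\in X$. Let
$$L_h(n)=Wn+b-h+1.$$
For large $N$, no prime divides two of the numbers $L_h(n)$.

If $F$ is the restriction to $[0,\infty)^t$ of a smooth compactly supported
real function on $\R^t$, put
$$
\lambda_F(\mathbf d)=\mu(d_1)\cdots\mu(d_t)
F\Big(\frac{\log d_1}{\LL},\ldots,\frac{\log d_t}{\LL}\Big),\quad
c(F)=\int_{[0,\infty)^t}(\partial_1\cdots\partial_tF)^2.
$$
The following calculation is standard (cf. \cite[Lemma 4.1]{Polymath}), except
that we allow some irregular primes.

\begin{Lem}\label{euler}
Let $\mathcal S$ be a finite set of primes greater than $w$, and let
$\delta=\sum_{p\in\mathcal S}1/p$. For $p>w$ and $J\subseteq\{1,\ldots,t\}$ let
$\kappa_p(J)$ be a complex number, with $\kappa_p(J)=O(1/p)$ if
$J\neq\emptyset$. For $p\notin\mathcal S$ assume that
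$$
\kappa_p(\emptyset)=1,\quad \kappa_p(\{i\})=p^{-1}+O(p^{-2}),\quad
\kappa_p(J)=O(p^{-2})\text{ if }|J|\geq2.
$$
Put
$$
\mathfrak S=\beta^t\sum_{\mathbf d,\mathbf e}
\lambda_F(\mathbf d)\lambda_F(\mathbf e)
\prod_{p>w}\kappa_p(\{i:\,p\mid d_ie_i\}),
$$
where all $d_i,e_i$ are coprime to $W$. Then, uniformly in $\mathcal S$ and the
$\kappa_p$:

{\rm(i)} if $\kappa_p(\emptyset)=1$ for all $p\in\mathcal S$, then
$\mathfrak S=c(F)+o(1)+O(e^{O(\delta)}-1)$;

{\rm(ii)} if $\mathcal S\neq\emptyset$ and $\kappa_p(\emptyset)=O(1/p)$ for all
$p\in\mathcal S$, then $\mathfrak S=O(1/w)$.
\end{Lem}
\begin{proof}
Fourier inversion for $e^{s_1+\cdots+s_t}F(\mathbf s)$ gives
$F(\mathbf s)=\int\varphi(\xi)e^{-\sum z_is_i}d\xi$, where
$z_i=1+\sqrt{-1}\xi_i$ and $\varphi$ decays rapidly. Thus
$$
\mathfrak S=\iint\varphi(\xi)\varphi(\xi')\,\beta^t\prod_{p>w}\Pi_p\,d\xi\,d\xi',
$$
where
$$
\Pi_p=\sum_J\kappa_p(J)\prod_{i\in J}
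\big(p^{-(z_i+z_i')/\LL}-p^{-z_i/\LL}-p^{-z_i'/\LL}\big).
$$
We compare $\Pi_p$ with
$$
\Pi_p^*=\prod_{i=1}^t
\frac{(1-p^{-1-z_i/\LL})(1-p^{-1-z_i'/\LL})}{1-p^{-1-(z_i+z_i')/\LL}}.
$$
We always have $\beta^t\prod_{p>w}\Pi_p^*\ll\LL^{4t}$. If $\Re z\geq1$ and
$|z|\leq3\LL^{1/2}$, the simple pole of $\zeta$ gives
$\prod_{p>w}(1-p^{-1-z/\LL})=(1+o(1))z/\beta$. So for
$|\xi|,|\xi'|\leq\LL^{1/2}$,
$$
\beta^t\prod_{p>w}\Pi_p^*=(1+o(1))\prod_{i=1}^t\frac{z_iz_i'}{z_i+z_i'}.
$$
The integral of the last product against $\varphi(\xi)\varphi(\xi')$ is $c(F)$,
as one sees by differentiating the formula for $F$. Hence, with $\Pi_p^*$ in
place of $\Pi_p$, the double integral is $c(F)+o(1)$ and its integrand has
$L^1$-norm $O(1)$.

Finally $\Pi_p/\Pi_p^*=1+O(p^{-2})$ for $p\notin\mathcal S$. For
$p\in\mathcal S$ this ratio is $1+O(1/p)$ in case (i) and $O(1/p)$ in case
(ii). Both claims follow.
\end{proof}

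For fixed $F$ on $[0,\infty)^X$ which vanishes when $\sum_hs_h\geq3\theta$,
define the \emph{sieve weight}
$$
\nu_F(n)=\1_I(n)\beta^K
\bigg(\sum_{d_h\mid L_h(n)\ (h\in X)}\lambda_F(\mathbf d)\bigg)^2.
$$
For finitely supported $f:\Z\to\R$, put $\tilde f(\alpha)=\sum_nf(n)e(n\alpha)$
and
$$
\|f\|_j=\Big(\frac1N\sum_n|f(n)|^j\Big)^{1/j},\qquad
R_f(v)=\frac1N\sum_nf(n)f(n+v).
$$
We call a function $f$ supported on $I$, and depending on $N$, \emph{uniform}
if $\|R_f\|_2=o(1)$. Since $\|R_f\|_2^2=N^{-3}\int_0^1|\tilde f|^4$, fixed
linear combinations of uniform functions are uniform.

\begin{Lem}\label{weight}
We have $\|\nu_F\|_1=O(1)$, and $\|R_{\nu_F}\|_j=O(1)$ for each fixed $j$.
Moreover $\nu_F-c(F)\1_I$ is uniform.
\end{Lem}
\begin{proof}
Expand the square and count the $n$ by the Chinese remainder theorem. Lemma
\ref{euler}(i) with $\mathcal S=\emptyset$ gives
\begin{equation}\label{mean}
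\sum_{n\in I'}\nu_F(n)=c(F)|I'|+o(N)
\end{equation}
uniformly for intervals $I'\subseteq I$.

For $0<|v|<N$ we do the same with $F\otimes F$ and the $2K$ forms $L_h(n)$,
$L_h(n+v)$. The rounding errors total at most $N^{12\theta+o(1)}$. Now
$\mathcal S$ consists of the primes $p>w$ dividing
$\Delta(v)=\prod_{h,h'\in X}(Wv+h-h')\neq0$. Writing $\delta(v)$ for the
corresponding $\delta$, we get
$$
R_{\nu_F}(v)=c(F)^2R_{\1_I}(v)+o(1)+O(e^{O(\delta(v))}-1).
$$
For fixed $C>0$,
$$
e^{C\delta(v)}-1\leq\prod_{p\in\mathcal S}\Big(1+\frac{2C}p\Big)-1
\leq\sum_{d\mid\Delta(v),\ d>w}\frac{\tau(d)^{O(1)}}d,
$$
where $d$ is squarefree and coprime to $W$. The terms with $d>N$ contribute at
most $N^{-1+o(1)}$. Each $d\leq N$ divides $\Delta(v)$ for
$O(\tau(d)^{O(1)}N/d)$ values of $v$. Therefore
$$
\frac1N\sum_{0<|v|<N}(e^{C\delta(v)}-1)\ll\sum_{d>w}d^{-3/2}+o(1)=o(1).
$$
Also $(e^x-1)^j\leq e^{jx}-1$ for $x\geq0$, and $R_{\nu_F}(0)\leq N^{o(1)}$.
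Hence $\|R_{\nu_F}-c(F)^2R_{\1_I}\|_j=o(1)$ for each $j$. The last claim follows
on expanding $R_{\nu_F-c(F)\1_I}$ and using \eqref{mean} for the cross terms.
\end{proof}

The next lemma is a simple form of the densification argument of Conlon, Fox
and Zhao \cite{CFZ}.

\begin{Lem}\label{sup}
Suppose that $|\psi|\leq\nu_F+C\1_I$ for a fixed $C$, and that
$\sup_\alpha|\tilde\psi(\alpha)|=o(N)$. Then $\psi$ is uniform.
\end{Lem}
\begin{proof}
Put $R=R_\psi$, $g=\nu_F-c(F)\1_I$ and $\Psi(n)=N^{-1}\sum_vR(v)\psi(n+v)$. By
Lemma \ref{weight}, $\|R\|_2$ and $\|R\|_4$ are $O(1)$. So $\|\Psi\|_2=o(1)$ by
Parseval's identity. The Cauchy--Schwarz inequality gives
$$
\|R\|_2^4=\Big(\frac1N\sum_n\psi\Psi\Big)^2
\ll\frac1N\sum_n(\nu_F+C\1_I)\Psi^2=\frac1N\sum_ng\Psi^2+o(1).
$$
Expanding $\Psi^2$ and applying it again,
\begin{align*}
\Big(\frac1N\sum_ng\Psi^2\Big)^2
&\leq\frac{\|R\|_2^4}{N^2}\sum_{v,v'}
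\Big(\frac1N\sum_ng(n)\psi(n+v)\psi(n+v')\Big)^2\\
&=\frac{\|R\|_2^4}{N}\sum_vR_g(v)R(v)^2
\ll\|R_g\|_2\|R\|_4^2=o(1).\qedhere
\end{align*}
\end{proof}

To bring in the primes we need Vaughan's identity and two classical estimates
\cite[Chapters 24, 25 and 28]{Davenport}. If $(a,q)=1$ and
$|\gamma-a/q|\leq q^{-2}$, then
\begin{equation}\label{vino}
\sum_{1\leq j\leq T}\min(Y/j,\|j\gamma\|^{-1})\ll(Y/q+T+q)\log(2qT),
\end{equation}
where $\|\cdot\|$ without a subscript is the distance to the nearest integer.
The Bombieri--Vinogradov theorem gives, for each fixed $C$,
\begin{equation}\label{bv}
\sum_{d\leq x^{1/3}}\max_{(c,d)=1}\max_{y\leq x}
\bigg|\sum_{\substack{n\leq y\\ n\equiv c\pmod d}}\Lambda(n)-\frac y{\phi(d)}\bigg|
\ll\frac x{\log^Cx}.
\end{equation}

\begin{Lem}\label{minor}
Let $1\leq d,Q\leq x^{1/50}$, $(c,d)=1$ and $y\leq x$. Suppose that there are no
integers $a$ and $1\leq q\leq Q$ with $|\alpha-a/(qd^2)|\leq Q/x$. Then
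$$
\sum_{\substack{n\leq y\\ n\equiv c\pmod d}}\Lambda(n)e(n\alpha)
\ll\frac{x\log^4x}{d\sqrt Q}.
$$
\end{Lem}
\begin{proof}
For $i=1,2$, Dirichlet's theorem gives coprime $a,q$ with $q\leq x/(d^iQ)$ and
$|d^i\alpha-a/q|\leq d^iQ/(qx)$. The hypothesis forces $q>Q$. So by
\eqref{vino},
\begin{equation}\label{mins}
\sum_{1\leq j\leq x^{2/3}}\min\Big(\frac x{d^ij},\frac1{\|jd^i\alpha\|}\Big)
\ll\frac{x\log x}{d^iQ}\qquad(i=1,2).
\end{equation}
Apply Vaughan's identity with both parameters equal to $x^{1/3}$. The initial
terms give $O(x^{1/3})$. The type I sums are $O(\log x)$ times the sum
\eqref{mins} with $i=1$. There remain $O(\log x)$ sums
$$
S=\sum_{M<m\leq2M}a_m
\sum_{\substack{x^{1/3}<l\leq y/m\\ lm\equiv c\pmod d}}\Lambda(l)e(lm\alpha),
$$
with $|a_m|\leq\tau(m)$ and $x^{1/3}\leq M\leq x^{2/3}$. We use the
Cauchy--Schwarz inequality and then sum over $m$, which lies in a single class
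modulo $d$. This gives
$$
|S|^2\ll M\log^5x\sum_{\substack{l,l'\leq x/M\\ l\equiv l'\pmod d}}
\min\Big(\frac Md,\frac1{\|(l-l')d\alpha\|}\Big).
$$
Write $|l-l'|=dj$. For $1\leq j\leq x/(Md)$ we have $M/d\leq x/(d^2j)$. So
\eqref{mins} with $i=2$ yields
$$
|S|^2\ll x\log^5x\Big(\frac Md+\frac{x\log x}{d^2Q}\Big)
\ll\frac{x^2\log^6x}{d^2Q},
$$
and the lemma follows.
\end{proof}

Let $F_h$ denote the function of $K-1$ variables obtained from $F$ by putting
$s_h=0$.

\begin{Lem}\label{prime}
For each $h\in X$, the function $\nu_F(n)\1_\P(L_h(n))-c(F_h)\1_I(n)$ is
uniform.
\end{Lem}
\begin{proof}
Let $\nu'$ be the sieve weight formed from $F_h$ and $X\setminus\{h\}$. If
$L_h(n)$ is prime, then $\nu_F(n)=\beta\nu'(n)$. Also
$\log L_h(n)=(1+o(1))\LL$ on $I$, and proper prime powers contribute at most
$N^{1/2+o(1)}$. So by Lemma \ref{sup} it suffices to prove that, uniformly in
$\alpha$,
\begin{equation}\label{goal}
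S(\alpha):=\sum_n\nu'(n)\frac{\phi(W)}W\Lambda(L_h(n))e(n\alpha)
=c(F_h)\tilde\1_I(\alpha)+o(N).
\end{equation}
Expand $\nu'$. Each pair $\mathbf d,\mathbf e$ which contributes restricts $n$
to one class modulo a squarefree $D\leq N^{6\theta}$, and hence $L_h(n)$ to a
reduced class modulo $DW$. Each $D$ comes from at most $\tau(D)^{O(1)}$ pairs.
Put $x=3WN$ and $Q=\LL^C$, where $C$ is large in terms of $K$.

\smallskip
{\it Case 1: no fraction with denominator at most $Q^4$ is within $Q/N$ of
$\alpha$.} Let $S_D$ be the largest value of
$|\sum_{n\in I}\Lambda(L_h(n))e(n\alpha)|$, with $n$ restricted to one of the
above classes modulo $D$. Trivially $S_D\ll N\LL/D$.

Call $D$ \emph{bad} if the hypothesis of Lemma \ref{minor} fails for $\alpha/W$
and $d=DW$. Then $\alpha$ is within $Q/N$ of some $a/(qWD^2)$ with $q\leq Q$.
These denominators are below $N^{1/10}$, so all bad $D$ give the same fraction.
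Its reduced denominator $q_0$ exceeds $Q^4$ and divides $qWD^2$. Hence
$(q_0,D)\geq(q_0/Q^2)^{1/2}\geq q_0^{1/4}$, and
$$
\sum_{D\text{ bad}}\frac1D\ll\tau(q_0)q_0^{-1/4}\LL\ll\LL Q^{-1/2}.
$$
Using Lemma \ref{minor} for the other $D$, we get
$\sum_DS_D\ll N\LL^5Q^{-1/2}$. By the Cauchy--Schwarz inequality and the trivial
bound,
$$
S(\alpha)\ll\LL^K\sum_D\tau(D)^{O(1)}S_D\ll N\LL^{O(1)}Q^{-1/4}=o(N),
$$
as the exponents $O(1)$ depend only on $K$. Since $\|\alpha\|>Q/N$, we also have
$\tilde\1_I(\alpha)=o(N)$.

\smallskip
{\it Case 2: $\alpha=a/q+\gamma$, with $(a,q)=1$, $q\leq Q^4$ and
$|\gamma|\leq Q/N$.} Put $\Lambda_p(n)=1$ for $p\leq w$, and
$\Lambda_p(n)=\frac p{p-1}\1_{p\nmid L_h(n)}$ for $p>w$. Split each class modulo
$D$ into classes modulo $D'=[D,q]$. On such a class, the main term of \eqref{bv}
assigns to $\frac{\phi(W)}W\Lambda(L_h(n))$ the mean value
$\prod_{p\mid D'}\Lambda_p(n)$.

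Replacing the function by this mean value changes $S(\alpha)$ by $o(N)$. Indeed,
there are at most $q$ classes for each $D$, and at most $q$ values of $D$ for
each $D'$. Partial summation costs $O(Q)$, and the factors $\tau(D)^{O(1)}$ are
removed as in Case 1. All these losses are powers of $\LL$, which \eqref{bv}
absorbs.

Write $a/q\equiv\sum_p\alpha_p\pmod1$, where $\alpha_p$ has a power of $p$ as its
denominator. For $J\subseteq X\setminus\{h\}$, let $\kappa_p(J)$ be the mean
value of the periodic function
$$
e(n\alpha_p)\Lambda_p(n)\prod_{h'\in J}\1_{p\mid L_{h'}(n)}.
$$
The Chinese remainder theorem now gives
$$
S(\alpha)=\mathfrak S\,\tilde\1_I(\gamma)\prod_{p\leq w}\kappa_p(\emptyset)+o(N),
$$
where $\mathfrak S$ is the sum of Lemma \ref{euler} for $F_h$. If $p>w$ and
$p\nmid q$, then $\kappa_p(J)$ is $1$, $1/(p-1)$ or $0$ according as $|J|=0$,
$|J|=1$ or $|J|\geq2$. If $p>w$ and $p\mid q$, then $\kappa_p(J)=O(1/p)$ for every
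$J$. The product over $p\leq w$ is $1$ if $(q,W)=1$, and $0$ otherwise.

For $q=1$, Lemma \ref{euler}(i) gives \eqref{goal}. For $q>1$, either the product
vanishes or Lemma \ref{euler}(ii) applies, and both sides of \eqref{goal} are
$o(N)$.
\end{proof}

We now choose $F$, following \cite{Maynard,BFM}. Fix a smooth
$\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\theta/2]$ and $0$ on
$[\theta,\infty)$. Define the absolute constants
$$
C_0=\Big(\int_0^\infty\chi'(s)^2ds\Big)^2\geq1,\qquad
\eta=\frac1{4C_0},\qquad c_0=\frac\eta{16}.
$$

\begin{Lem}\label{choice}
There is $\rho=\rho(K)$, with $K\rho\to\infty$ as $K\to\infty$, such that for
large $K$ there are sieve weights $\nu_F$ and $\nu_{F_{h,h'}}$ $(h\neq h')$
satisfying
$$
c(F)\leq1,\qquad \rho/2\leq c(F_h)\leq\rho,\qquad c(F_{h,h'})\leq C_0\rho^2,
$$
$$
\nu_F(n)\1_\P(L_h(n))\1_\P(L_{h'}(n))\leq\nu_{F_{h,h'}}(n).
$$
\end{Lem}
\begin{proof}
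Let $\epsilon=K^{-1}\log^{-3/2}K$. The positive multiple $u$ of
$s^{-1}\1_{[\epsilon,\theta/4]}(s)$ with $\int u^2=1$ satisfies
$\int su^2\sim\epsilon\log K$ and $(\int u)^2\sim\epsilon\log^2K$. Approximating
it, we get a smooth $u\geq0$, supported in $(0,\theta/4)$, with
$$
\int u^2=1,\qquad K\int su^2\leq\theta/8,\qquad
\rho:=\Big(\int u\Big)^2\gg\frac{\sqrt{\log K}}K.
$$
Put $f(\mathbf t)=\chi(\sum_ht_h)\prod_hu(t_h)$, and let $F(\mathbf s)$ be the
integral of $f$ over the region where $t_h\geq s_h$ for all $h$. Then
$c(F)=\int f^2\leq1$ and $c(F_h)=\int(\int f\,dt_h)^2\leq\rho$. By Markov's
inequality, the region $\sum_{h'\neq h}t_{h'}\leq\theta/4$ has measure at least
$1/2$ for the density $\prod_{h'\neq h}u(t_{h'})^2$. The factor $\chi$ has no
effect there, so $c(F_h)\geq\rho/2$.

Finally let $F_{h,h'}=\chi(s_h)\chi(s_{h'})F|_{s_h=s_{h'}=0}$. Its weight equals
$\nu_F(n)$ when $L_h(n)$ and $L_{h'}(n)$ are prime, and
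$c(F_{h,h'})=C_0\int(\iint f\,dt_hdt_{h'})^2\leq C_0\rho^2$.
\end{proof}

Everything above applies also to subsets of $X$, with the same $b$. Call a set
$U\subseteq I$, depending on $N$, \emph{rich} if
$$\nu\1_U\geq c_0\1_I+\psi$$
pointwise, for some uniform $\psi$ and some sieve weight $\nu$ formed from a
subset of $X$.

\begin{Lem}\label{rich}
For all $J,m\geq1$ there is $\ell=\ell(J,m)\geq m$ with the following property.
Fix disjoint $\ell$-subsets $H_1,\ldots,H_J$ of $X$, weights
$\omega_1,\ldots,\omega_J\geq0$, and an $A$-small set $E$ with
$A\geq2^{5|X|}$. Let $\pi_v(n)$ count the $h\in H_v$ for which $L_h(n)$ is prime.
Then the set
$$
U=\Big\{n\in I:\ Wn+b\notin E,\quad
\sum_{v:\,\pi_v(n)\geq m}\omega_v\geq c_0\sum_v\omega_v\Big\}
$$
is rich.
\end{Lem}
\begin{proof}
We may assume that $X=\bigcup H_v$, so $K=J\ell$. We may also assume that
$\sum\omega_v=1$, since zero weights give the largest possible $U$. Choose $\ell$
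so large that Lemma \ref{choice} applies and $z:=\ell\rho(J\ell)\geq4m$, and take
$F$ from that lemma.

We have
$$
\1_{\pi_v\geq m}\geq\frac{2\eta(\pi_v-m)}z-\frac{\eta^2\pi_v^2}{z^2},
$$
because the right side is at most $1$, and is negative if $\pi_v<m$. Hence on
$I$,
$$
\1_U(n)\geq\sum_v\omega_v
\Big(\frac{2\eta(\pi_v(n)-m)}z-\frac{\eta^2\pi_v(n)^2}{z^2}\Big)-c_0-\1_E(Wn+b).
$$
Multiply by $\nu_F$, and use
$$
\nu_F\pi_v^2\leq\nu_F\pi_v+\sum_{h,h'\in H_v,\ h\neq h'}\nu_{F_{h,h'}}.
$$
By Lemmas \ref{weight}, \ref{prime} and \ref{choice}, the terms not involving $E$
become $c\1_I$ plus a uniform function, where
$$
c\geq2\eta\Big(\frac12-\frac mz\Big)-\eta^2\Big(\frac1z+C_0\Big)-c_0
\geq\frac\eta2-\frac{5\eta}{16}-\frac\eta{16}\geq c_0.
$$

It remains to treat $E$. We have $\nu_F(n)\ll\LL^K\prod_h\tau(L_h(n))^2$. So
H\"older's inequality and the bound
$\sum_{n\leq x}\tau(n)^j\ll x\log^{2^j-1}x$ give
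$\sum_n\nu_F(n)^2\ll N\LL^{2K+2^{4K}}$. Only $O(N\LL^{1-A})$ of the $n\in I$ have
$Wn+b\in E$. Thus $\nu_F(n)\1_E(Wn+b)$ has sum $o(N)$, and it is uniform by Lemma
\ref{sup}.
\end{proof}

\begin{Lem}\label{shatter}
Fix $s$ and $M$. If $U_1,\ldots,U_s$ are rich and $N$ is large, then they shatter
a set of size $M$.
\end{Lem}
\begin{proof}
Fix $\sigma\in\{1,\ldots,s\}^M$. Let $\mathcal Z$ be the set of integer vectors
$\mathbf x\in[1,N/2]^M$ for which no $y$ satisfies $x_i+y\in U_{\sigma(i)}$ for
all $i$. It suffices to show that $|\mathcal Z|=o(N^M)$, since then some vector
with distinct coordinates works for every $\sigma$. Put
$$
\Gamma(f_1,\ldots,f_M)=\frac1{N^{M+1}}\sum_{\mathbf x\in\mathcal Z}
\sum_{y=1}^{2N}\prod_{i=1}^Mf_i(x_i+y).
$$
Apply the Cauchy--Schwarz inequality in $\mathbf x$ and extend that sum to
$\Z^M$. We obtain
\begin{equation}\label{cs}
\Gamma(f_1,\ldots,f_M)^2\leq2\|R_{f_1}\cdots R_{f_M}\|_1.
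\end{equation}

By richness we have $g_i:=\nu_i\1_{U_{\sigma(i)}}\geq c_0\1_I+\psi_i$, with
$\psi_i$ uniform. Note that $0\leq R_{g_i}\leq R_{\nu_i}$. By H\"older's
inequality and Lemma \ref{weight}, the right side of \eqref{cs} is $o(1)$ if one
$f_i$ is uniform and the others are among $\1_I,g_1,\ldots,g_M$. These other
functions are nonnegative, so we may replace $g_1,\ldots,g_M$ by their lower
bounds one at a time. This gives
$$
0=\Gamma(g_1,\ldots,g_M)\geq c_0^M\Gamma(\1_I,\ldots,\1_I)-o(1)
\geq\frac{c_0^M|\mathcal Z|}{2N^M}-o(1),
$$
as required.
\end{proof}

We come to the main construction. Suppose that an $A$-small set $E(\mathbf q)$ is
given for every finite sequence $\mathbf q$ of positive integers, including the
empty one. Call a finite set $H\subseteq\Z$ a \emph{chain} if the following holds:
whenever $h_0<\cdots<h_i$ lie in $H$, with $i\geq1$, and $q_t=h_t-h_0+1$, we have
$$q_i\in\P\setminus E(q_1,\ldots,q_{i-1}).$$
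Single points are chains, and so are subsets and translates of chains. Our aim is
to find long chains.

Given disjoint nonempty sets $H_v$ $(v\in V)$, call $Y\subseteq V$ \emph{linked}
if every choice of one element from each $H_v$, $v\in Y$, is a chain. A linked set
stays linked when the $H_v$ are replaced by nonempty subsets.

We define index sets $V_j$, carrying measures $\omega_j$ of total mass $j$. Let
$V_1$ be one point of mass $1$. Given $V_j$, let $\mathcal Y$ be its power set and
$s=|\mathcal Y|$. Choose $T$ so large that
\begin{equation}\label{T}
s(1-1/s)^{T/2^{j+1}}\leq1/j,
\end{equation}
and let $\Sigma$ be the set of all maps $\{1,\ldots,T\}\to\mathcal Y$. Put
$$
V_{j+1}=\{1,\ldots,T\}\sqcup(\Sigma\times V_j),
$$
$$
\omega_{j+1}(t)=\frac1T,\qquad
\omega_{j+1}(\sigma,v)=\frac{\omega_j(v)}{|\Sigma|}.
$$
Also put $\Omega_1=1$ and $\Omega_{d+1}=\Omega_d/c_0+3$. These numbers do not
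depend on $j$.

\begin{Lem}\label{glue}
For all $j,m\geq1$ there is a number $A(j,m)$ such that, if $A\geq A(j,m)$, there
are disjoint $m$-sets $H_v$ $(v\in V_j)$ with admissible union and the following
property. For every $d\geq1$, each $Y\subseteq V_j$ with no linked subset of size
$d$ satisfies
$$\omega_j(Y)\leq\Omega_d-2^{-j}.$$
\end{Lem}
\begin{proof}
For $j=1$ take the set $\{m!,2\cdot m!,\ldots,m\cdot m!\}$. Assume the lemma for
$j$ and all $m$. We prove it for $j+1$ and a given $m$.

Write $\mathcal Y=\{Y_1,\ldots,Y_s\}$ and $m'=m|V_{j+1}|$. Define $\ell_s=m'$ and
$\ell_{i-1}=\ell(|V_j|,\ell_i)$, with $\ell$ from Lemma \ref{rich}. The induction
hypothesis supplies $\ell_0$-sets $H_v$ $(v\in V_j)$. We apply the sieve to their
union $X$. Its size $\ell_0|V_j|$ depends only on $j$ and $m$, so we may put
$$A(j+1,m)=\max(A(j,\ell_0),2^{5|X|}).$$
Let $E$ consist of the integers $z\leq\max X$, together with those $z$ for which
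$$z-h_0+1\in E(h_1-h_0+1,\ldots,h_i-h_0+1)$$
for some $i\geq0$ and $h_0<\cdots<h_i$ in $X$. Then $E$ is $A$-small, and it has
the following property:

\medskip\noindent
$(*)$ {\it If $H\subseteq X$ is a chain, $z\notin E$, and $z-h+1$ is prime for all
$h\in H$, then $H\cup\{z\}$ is a chain.}

\medskip
{\it Step 1: choosing the prime patterns.} An \emph{$i$-system} is a family
$\mathbf H=(H_v')_{v\in V_j}$ of $\ell_i$-sets $H_v'\subseteq H_v$. For
$Z\subseteq V_j$, let $G(\mathbf H,Z)$ be the set of $n\in I$ such that
$Wn+b\notin E$ and $L_h(n)$ is prime for all $h\in\bigcup_{v\in Z}H_v'$. For
$1\leq i\leq s$ and each $(i-1)$-system $\mathbf H$, put
$$U(i,\mathbf H)=\bigcup G(\mathbf H',Z).$$
Here $\mathbf H'$ runs over the $i$-systems contained termwise in $\mathbf H$, and
$Z$ over the subsets of $Y_i$ with $\omega_j(Z)\geq c_0\omega_j(Y_i)$.

Each $U(i,\mathbf H)$ is rich, by Lemma \ref{rich} with the weights
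$\omega_j\1_{Y_i}$. The number of these unions, and the number of their terms, do
not depend on $N$. So by Lemmas \ref{shatter} and \ref{split}, for large $N$ we can
select one term from each union so that the selected sets shatter a set $B$ of size
$Tm'$. Fix such an $N$, with $w\geq m'$.

Start from the unique $0$-system $\mathbf H^0$, and for $i=1,\ldots,s$ let
$G(\mathbf H^i,Z(Y_i))$ be the term selected from $U(i,\mathbf H^{i-1})$. Write
$\mathbf H^s=(H_v^*)$. For every $Y\in\mathcal Y$ we have found
\begin{equation}\label{Z}
Z(Y)\subseteq Y\quad\text{with}\quad\omega_j(Z(Y))\geq c_0\omega_j(Y).
\end{equation}
Since $G(\mathbf H^i,Z)\subseteq G(\mathbf H^s,Z)$, the sets $G(\mathbf H^s,Z(Y))$,
$Y\in\mathcal Y$, shatter $B$.

\smallskip
{\it Step 2: gluing translates.} Split $B$ into $m'$-sets $B_1,\ldots,B_T$. For each
$\sigma\in\Sigma$ there is $y_\sigma$ with
$$
B_t+y_\sigma\subseteq G(\mathbf H^s,Z(\sigma(t)))\qquad(1\leq t\leq T).
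$$
To the elements of $V_{j+1}$ we attach the $m'$-sets
$$
\hat H_t=\{Wx:\,x\in B_t\},\qquad \hat H_{(\sigma,v)}=H_v^*-Wy_\sigma-b.
$$
As $m'=m|V_{j+1}|$, we can greedily shrink them to disjoint $m$-sets. These form the
new family.

Its union is admissible. Indeed, modulo a prime $p\leq w$ each element is $0$ or
$h-b$ with $h\in X$, so the class $1$ is missed. For $p>w$ the union has fewer than
$p$ elements.

Let $Y'\subseteq V_j$ be linked for the old family. Translating by $Wy_\sigma+b$, we
see that for the new family:

(a) $\{\sigma\}\times Y'$ is linked;

(b) if $Y'\subseteq Z(\sigma(t))$, then $\{t\}\cup(\{\sigma\}\times Y')$ is linked.

\noindent For (b), apply $(*)$ to $z=W(x+y_\sigma)+b$ with $x\in B_t$, noting that
$z-h+1=L_h(x+y_\sigma)$.

\smallskip
{\it Step 3: the mass bound.} Suppose that $Y\subseteq V_{j+1}$ has no linked subset
of size $d$. Put $Y_0=Y\cap\{1,\ldots,T\}$ and $Y_\sigma=\{v:\,(\sigma,v)\in Y\}$.
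Then
$$
\omega_{j+1}(Y)=\frac{|Y_0|}T+\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\omega_j(Y_\sigma).
$$
By (a) and the induction hypothesis, $\omega_j(Y_\sigma)\leq\Omega_d-2^{-j}$ for every
$\sigma$. This suffices if $|Y_0|\leq T/2^{j+1}$.

Assume that $|Y_0|>T/2^{j+1}$. Then $Y$ is nonempty, so $d\geq2$. By \eqref{T}, the
proportion of $\sigma$ with $\sigma(Y_0)\neq\mathcal Y$ is at most $1/j$. These
$\sigma$ contribute at most $1$ to $\omega_{j+1}(Y)$. For every other $\sigma$ there is
$t\in Y_0$ with $\sigma(t)=Y_\sigma$. By (b), the subset $Z(Y_\sigma)$ of $Y_\sigma$
then has no linked subset of size $d-1$. So \eqref{Z} and the induction hypothesis give
$\omega_j(Y_\sigma)\leq\Omega_{d-1}/c_0$. Altogether
$$
\omega_{j+1}(Y)\leq1+1+\Omega_{d-1}/c_0=\Omega_d-1,
$$
which completes the induction.
\end{proof}

We can now finish the proof of Theorem \ref{t2}. By Ramsey's theorem, choose $d$ so that
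every $k$-coloring of the pairs from a $d$-set has a monochromatic subset of size $r+1$.
Take $j\geq\Omega_d$ and $A=A(j,1)$. Then $A$ depends only on $k$ and $r$.

For each color $i$ define $\T_i$ by downward recursion on the length. A sequence of
length $r$ belongs to $\T_i$ if it is increasing and satisfies the conclusion of (ii). A
shorter sequence $\mathbf q$ belongs to $\T_i$ if $\{q:\,(\mathbf q,q)\in\T_i\}$ is
$A$-large. It remains to show that some $\T_i$ contains the empty sequence.

For $\mathbf q$ of length less than $r$, put
$$
E(\mathbf q)=\bigcup_{i:\ \mathbf q\notin\T_i}\{q:\,(\mathbf q,q)\in\T_i\},
$$
and for longer $\mathbf q$ put $E(\mathbf q)=\emptyset$. These sets are $A$-small. Apply
Lemma \ref{glue} to them. Since $\omega_j(V_j)=j\geq\Omega_d$, there is a linked set of
size $d$, and hence a chain of size $d$.

Give each pair $h<h'$ in this chain the color of the prime $h'-h+1$. Choose
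$h_0<\cdots<h_r$ whose pairs all have one color $i$, and put $q_t=h_t-h_0+1$. As
$q_t-q_s+1=h_t-h_s+1$, we have $(q_1,\ldots,q_r)\in\T_i$. Moreover
$q_t\notin E(q_1,\ldots,q_{t-1})$ for every $t$. So $(q_1,\ldots,q_t)\in\T_i$ implies
$(q_1,\ldots,q_{t-1})\in\T_i$. After $r$ steps we reach the empty sequence, and Theorem
\ref{t2} is proved. \qed

\begin{Rem}
The exponent $A$ in Theorem \ref{t1} must grow with $k$. Color the $n$-th prime by $n$
modulo $k$. Then the interval between two distinct primes of the same color contains at
least $k+1$ primes, counting its ends. By the upper bound sieve, the set of $p_3$ belonging
to any fixed $p_1$ is therefore $(k+1)$-small. Also, for $k\geq2$ one cannot bound $p_1$ in
terms of $k$, as one sees by giving an initial segment of the primes a color of its own.

In Lemma \ref{glue} the size of the first block is chosen after the number of steps. This is
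why the proof gives every finite $r$, but not Conjecture \ref{c1}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, \textit{On limit points of the
sequence of normalized prime gaps}, Proc. London Math. Soc. \textbf{113} (2016), 515--539.

\bibitem{BST} P.-Y. Bienvenu, X. Shao and J. Ter\"av\"ainen, \textit{A transference
principle for systems of linear equations, and applications to almost twin primes},
arXiv:2106.09001.

\bibitem{ChapmanChow} J. Chapman and S. Chow, \textit{Arithmetic Ramsey theory over the
primes}, arXiv:2401.09404.

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, \textit{A relative Szemer\'edi theorem},
Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{Davenport} H. Davenport, \textit{Multiplicative Number Theory}, 3rd ed.,
Springer, 2000.

\bibitem{GreenTao} B. Green and T. Tao, \textit{Linear equations in primes}, Ann. of
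Math. \textbf{171} (2010), 1753--1850.

\bibitem{HuangWu} W. Huang and X. Wu, \textit{On the set of the difference of primes},
arXiv:1505.00187.

\bibitem{KerrLi} D. Kerr and H. Li, \textit{Independence in topological and
$C^*$-dynamics}, Math. Ann. \textbf{338} (2007), 869--926.

\bibitem{Le} T. H. L\^e, \textit{Partition regularity and the primes}, C. R. Math. Acad.
Sci. Paris \textbf{350} (2012), 439--441.

\bibitem{LiPan} H. Li and H. Pan, \textit{A Schur-type addition theorem for primes},
arXiv:0804.0840.

\bibitem{MatomakiShao} K. Matom\"aki and X. Shao, \textit{Vinogradov's three primes
theorem with almost twin primes}, arXiv:1512.03213.

\bibitem{Maynard} J. Maynard, \textit{Small gaps between primes}, Ann. of Math.
\textbf{181} (2015), 383--413.

\bibitem{Pan} H. Pan, \textit{Ergodic recurrence and bounded gaps between primes},
arXiv:1608.04111.

\bibitem{Polymath} D. H. J. Polymath, \textit{Variants of the Selberg sieve, and bounded
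intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12.

\bibitem{TaoZiegler} T. Tao and T. Ziegler, \textit{Infinite partial sumsets in the
primes}, arXiv:2301.10303.

\bibitem{Wang} R. Wang, \textit{On improving a Schur-type theorem in shifted primes},
arXiv:2110.09952.

\bibitem{Zhang} Y. Zhang, \textit{Bounded gaps between primes}, Ann. of Math.
\textbf{179} (2014), 1121--1174.

\bibitem{Zykov} A. A. Zykov, \textit{On some properties of linear complexes}, Mat. Sbornik
\textbf{24} (1949), 163--188.

\end{thebibliography}
\end{document}
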